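\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ms}[1]{\lVert #1\rVert}

\begin{document}
\title{Help-by-Transfer Distributed Storage\\ with Arbitrary Helper Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage node helps by transfer if it forwards stored symbols without combining them, so that a repair reads no more data than it downloads. Under functional repair, the corner points of the cut-set trade-off are known to be attainable in this way if all $n-1$ survivors help, or if the code selects the $d$ helpers. This paper settles the question in the original model, where any $d$ survivors must be able to help. A corner point is attainable if and only if $d=n-1$, or it is the minimum-storage point, or it is the minimum-bandwidth point and $d=n-2$. In all other cases there is a gap, which holds for nonlinear codes and for any sub-packetization. The storage needed to retain minimum bandwidth is also determined in the limit of many nodes. The least ratio of node size to per-helper download tends to the largest root $\lambda_d$ of $\sum_{m=0}^{d-1}1/(\lambda-m)=1$, which is about $e/(e-1)$ times the classical value $d$. The converse uses the helper sets to impose a clustered structure on the system and compares cuts that select different numbers of nodes from each cluster. The matching codes are linear and survive unlimited repairs over a fixed field.
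\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{arge} storage systems replace failed disks every day. Each replacement loads both the network and the surviving disks, and the disk reads are often the main cost \cite{khan}.

Dimakis \emph{et al.} \cite{dimakis} found the optimal trade-off between the node size $\alpha$ and the amount $\beta$ downloaded from each helper. In their model any $k$ of $n$ nodes recover the file, and any $d$ survivors can repair a failed node. The freedom to use any $d$ survivors matters because some nodes may be busy or unreachable. However, the network codes which attain this trade-off let a helper read all of its $\alpha$ symbols in order to compute the $\beta$ that it sends.

It is preferable that a helper read $\beta$ symbols and forward them unchanged. This is called \emph{help-by-transfer} (HBT), or access-optimal repair. Whether functional repair can attain the trade-off under this restriction has been studied since the work of Shum and Hu \cite{shumhu}. Gao and Shum recently gave a positive answer for $d=n-1$ \cite{gao1}. They then attained all corner points for every $d$, provided that the helpers are picked by a rule of the code \cite{gao2}. To our knowledge, the case of arbitrary helper sets with $d<n-1$ has remained open at every corner except that of minimum storage.

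\subsection{Main Contributions}
Our converse resembles the analysis of clustered storage by Sohn, Choi, Yoon and Moon \cite{sohn}. They showed that when repair traffic inside clusters differs from traffic between them, a cut is governed by the number of nodes it selects from each cluster and by their order of repair. Our system has no physical clusters, but a sequence of helper sets can create them. We create two, one whose nodes help each other and one whose nodes do not. Three ways of selecting nodes from these clusters then put conflicting demands on the symbols that are read. This gives an upper bound on capacity (Theorem~\ref{thm:bound}), which we match by two constructions.

\subsubsection{Classification of the Corner Points}
For every $(n,k,d)$ we decide which corner points are attainable (Theorem~\ref{thm:corner}). Every interior corner is lost as soon as $d\le n-2$. The minimum-bandwidth corner is lost for $d\le n-3$, but a new code attains it for $d=n-2$. Under exact repair the latter is impossible \cite{shah}.

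\subsubsection{Closed-form Minimum-Bandwidth Point}
Extra storage restores the minimum bandwidth. We show that $\alpha/\beta=\lambda_d$ suffices for every $n$, and that no smaller ratio does so for all $n$ (Theorem~\ref{thm:mbr}). The threshold does not depend on $k$. For large $d$ it is about $58\%$ above the ratio needed when helpers may compute.

We do not determine the capacity at the points where the cut-set bound fails. Section~\ref{sec:future} lists what remains open.

\subsection{Related Works}
Under exact repair, Ye and Barg \cite{yebarg} constructed HBT codes at the minimum-storage point for all parameters and all helper sets. At the minimum-bandwidth point, exact HBT codes exist for $d=n-1$ \cite{srkr}, and Shah \cite{shah} proved that they do not exist for smaller $d$. The converse arguments of \cite{srkr,shah} use the independence, forced by a tight cut, of the data which one helper sends to different nodes. The first step of our converse is a functional version of this observation. Those arguments themselves rely on node contents being fixed, and the conclusion of \cite{shah} fails for functional repair when $d=n-2$.

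Under functional repair, HBT codes for particular parameters were given in \cite{shumhu,hls}. The closest works are \cite{gao1,gao2}, described above. Our converse shows that the control over helper sets in \cite{gao2} cannot be dropped. Our constructions turn a rule for reading symbols into a code by means of disjoint paths in a graph of symbols. This method is from \cite{gao1}, and the use of a fixed field for unlimited repairs goes back to Wu \cite{wu}. The read rules and their analysis are new.

In \cite{sohn} the clusters are part of the hardware, and a single selection is always the worst. Here the clusters are made by the repair history, and no single selection suffices. A group of nodes that share their helpers and do not help one another also appears as a \emph{family} in the work of Ahmad and Wang \cite{ahmad}. There the designer forms such groups to increase capacity. We use one to bound capacity from above.

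\subsection{Organization}
Section~\ref{sec:back} recalls the cut-set bound and the graph of symbols. Section~\ref{sec:cap} defines the HBT capacity and states the upper bound. Section~\ref{sec:points} describes the attainable points. Sections~\ref{sec:future} and~\ref{sec:concl} give open questions and conclusions. The proofs are in the appendices.

\section{Background}\label{sec:back}

\subsection{Distributed Storage System}
A distributed storage system (DSS) keeps a file of $\M$ symbols from a finite alphabet in $n$ \emph{positions}. Each position is occupied by a \emph{node} that stores $\alpha$ symbols. A \emph{repair} discards the node in one position and creates a \emph{newcomer} there. The newcomer receives at most $\beta$ symbols from each of $d$ surviving nodes, its \emph{helpers}. A \emph{history} is a finite sequence of repairs, each specified by its failed position and its helper set.

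A node is \emph{live} until it is discarded. The initial nodes are given an arbitrary order of age and are older than all newcomers. Under functional repair, the only requirement is that after every history any $k$ live nodes determine the file. The cut-set bound \cite{dimakis} reads $\M\le\beta F(\alpha/\beta)$, where
\begin{equation}\label{eq:cutset}
F(a)=\sum_{i=0}^{k-1}\min\{a,d-i\}.
\end{equation}
Its \emph{corner points} are $a=d-p$ for $p=0,\dots,k-1$. The corner $p=0$ is the minimum-bandwidth-regenerating (MBR) point, and $p=k-1$ is the minimum-storage-regenerating (MSR) point. For $a\ge d$ we have $F(a)=F(d)=kd-\binom k2$.

\subsection{Flow Graph of Symbols}
Suppose that helpers forward stored symbols. Write $A(i,z)$ for the set of symbols of node $i$ that newcomer $z$ reads, and let it be empty if $i$ is not a helper of $z$. Here a symbol means a storage location, not its value. A \emph{read rule} chooses these sets, of size at most $\beta$, from the history up to and including the current repair.

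The \emph{flow graph} has one vertex for each symbol ever stored. It has an edge from each symbol read by a newcomer to every symbol of that newcomer. A set $I$ of symbols is \emph{linked} if there are $|I|$ vertex-disjoint paths which start at initial symbols and end at the members of $I$. Paths of length zero are allowed.

\begin{lemma}[cf.\ \cite{gao1,wu}]\label{lem:code}
Suppose that under some read rule, after every history, any $k$ live nodes contain a linked set of $\M\ge1$ symbols. Then a linear code with this read rule stores $\M$ symbols over any finite field of size $q>\M\binom{n\alpha}{\M}$.
\end{lemma}
A proof is included in Appendix~\ref{app:lem}.

\subsection{Notation Used in the Paper}
We write $[n]=\{1,\dots,n\}$, and $\ms A=|A|/\beta$ for the normalized size of a set of symbols. We put $\chi(y,z)=1$ if $y$ is a helper of $z$, and $\chi(y,z)=0$ otherwise. Table~\ref{tab:par} lists the parameters.

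\begin{table}[t]
\caption{Main parameters}\label{tab:par}
\centering
\begin{tabular}{|c|l|}\hline
$n$ & number of positions\\\hline
$k$ & number of nodes that must recover the file\\\hline
$d$ & number of helpers in a repair\\\hline
$c=n-d$ & number of positions outside a helper set\\\hline
$\alpha$, $\beta$ & symbols stored per node, read per helper\\\hline
$a$ & allowed ratio $\alpha/\beta$\\\hline
$F(a)$ & cut-set bound on $\M/\beta$\\\hline
$\C(a)$ & HBT capacity, in units of $\beta$\\\hline
\end{tabular}
\end{table}

\section{Capacity of Help-by-Transfer DSS}\label{sec:cap}

\subsection{Help-by-Transfer Distributed Storage System}
An \emph{HBT code} consists of an initial encoding, a read rule, and functions by which the newcomers compute their contents from the symbols they read. It must meet the recovery requirement for every history, and thus for every choice of helper sets. For fixed $(n,k,d)$ and real $a\ge1$, the \emph{HBT capacity} is
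\begin{equation}
\C(a)=\sup\{\M/\beta:\ \text{HBT codes with }\alpha\le a\beta\}.
\end{equation}
The supremum is over all alphabets and all integers $\alpha,\beta,\M$. We call $a$ \emph{attainable} if $\C(a)=F(a)$.

\subsection{Assumptions for the System}
We assume $2\le k\le d\le n-1$. For $k=1$ the only corner is the MSR point. The encoding and the functions of the newcomers may be nonlinear. These functions and the read rule may depend on the entire history, but the locations read do not depend on the file. As in \cite{dimakis}, nodes fail one at a time and survivors do not change their contents.

\subsection{An Upper Bound from Clustered Histories}
Let $n\ge d+2$, and consider the following history. Positions $1,\dots,d$ are repaired in order. This creates a cluster $\mathcal H=\{h_1,\dots,h_d\}$, where the helpers of $h_b$ include $h_1,\dots,h_{b-1}$. The other $c=n-d$ positions are then repaired, each with helper set $\mathcal H$. This creates a cluster $\mathcal Y=\{y_1,\dots,y_c\}$ with no internal repair traffic.

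For $a\ge d-k+2$, put
\begin{equation}\label{eq:p}
p=\max\{0,\lceil d-a\rceil\}.
\end{equation}
Then $p\le k-2$ and
\begin{equation}\label{eq:Fp}
F(a)=pa+\sum_{i=p}^{k-1}(d-i).
\end{equation}
The next lemma limits the overlap between the reads of two nodes. Its proof is in Appendix~\ref{app:lem}.

\begin{lemma}\label{lem:pair}
Let $a\ge d-k+2$. Consider an HBT code with $\alpha\le a\beta$, and put $\Delta=F(a)-\M/\beta$. After some history, let $y$ and $z$ be live newcomers with $y$ older than $z$. Let $P$ be a set of $p$ live nodes, each of which helped both. Then
\begin{equation}\label{eq:pair}
\chi(y,z)+\sum_{i\notin P}\ms{A(i,y)\cap A(i,z)}\le1+\Delta.
\end{equation}
\end{lemma}

Following \cite{sohn}, we record by a \emph{selection vector} how many of $y,z$ lie in $\mathcal H$ and how many in $\mathcal Y$. The selections $[2,0]$ and $[1,1]$ confine the reads of $\mathcal Y$ to a small part of each old node of $\mathcal H$. The selection $[0,2]$ forbids these reads to overlap much. Together they give our first result, proved in Appendix~\ref{app:bound}.

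\begin{theorem}\label{thm:bound}
Let $c=n-d\ge2$ and $a\ge d-k+2$, and let $p$ be as in \eqref{eq:p}. Then
\begin{equation}\label{eq:bound}
\C(a)\le F(a)-\frac1{d^3}\Big(\sum_{j=1}^{d-p}\varphi_c(x_j)-1\Big),
\end{equation}
where
\begin{align}
x_j&=a-d+\max\{j,p+1\},\\
\varphi_c(x)&=\frac{\max\{c-x,0\}}{(c-1)x}.
\end{align}
\end{theorem}

As an example, take $(n,k,d)=(5,3,3)$, $\alpha=2$ and $\beta=1$. The cut-set bound is $\M\le5$. Suppose that $\M=5$. The nodes $h_2,h_3$ hold at most four symbols of information, and $h_2,h_3,y_s$ must recover the file. Hence $y_s$ must read the symbol of $h_1$ which $h_3$ did not read. The same holds with $h_1$ and $h_2$ exchanged. So $y_1$ and $y_2$ read the same two symbols from $h_1,h_2$. Then $h_3,y_1,y_2$ hold at most four symbols of information, a contradiction.

\section{Discussion on Attainable $(\alpha,\beta)$}\label{sec:points}

\subsection{Set of Attainable Corner Points}
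At the corners, Theorem~\ref{thm:bound} detects every failure of the cut-set bound.

\begin{theorem}\label{thm:corner}
Let $0\le p\le k-1$. The corner point $a=d-p$ is attainable if and only if at least one of the following holds:
\begin{enumerate}
\item $d=n-1$;
\item $p=k-1$;
\item $p=0$ and $d=n-2$.
\end{enumerate}
In case 3) there is a linear HBT code with $\beta=1$, $\alpha=d$ and $\M=kd-\binom k2$. If none of the cases holds, then
\begin{equation}
\C(d-p)\le F(d-p)-\frac1{4d^3}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:corner}. Attainability in case 1) is due to \cite{gao1}, and in case 2) to \cite{yebarg}. Case 3) and the converse are new. The converse uses fewer than $n+k$ repairs, so it also applies to codes designed for a short lifetime.

\subsection{Minimum-Bandwidth Point}
When the MBR corner is lost, one may ask how much storage restores the minimum bandwidth $\beta=\M/F(d)$. Define
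\begin{align}
a_{\rm mbr}(n,k,d)&=\inf\{a:\C(a)=F(d)\},\\
S_d(a)&=\sum_{m=0}^{d-1}\frac1{a-m}\qquad(a\ge d).
\end{align}
The function $S_d$ decreases from $S_d(d)>1$ to $0$. Hence there is a unique $\lambda_d>d$ with $S_d(\lambda_d)=1$.

\begin{theorem}\label{thm:mbr}
Let $a\ge d$.
\begin{enumerate}
\item If $S_d(a)\le1$, then $a$ is attainable for every $n$. If $S_d(a)<1$, some linear HBT code has $\alpha\le a\beta$ and $\M=\beta F(d)$.
\item If $S_d(a)>(n-1)/(n-d)$, then $a$ is not attainable.
\end{enumerate}
Consequently $a_{\rm mbr}(n,k,d)\le\lambda_d$ for all $n$, and
\begin{equation}
\lim_{n\to\infty}a_{\rm mbr}(n,k,d)=\lambda_d.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:mbr}. The first values are $\lambda_2=(3+\sqrt5)/2$, $\lambda_3\approx4.214$ and $\lambda_4\approx5.804$.

The sum $S_d$ has a simple meaning. Consider a helper that is older than $m$ of its fellow helpers. It must avoid up to $m\beta$ symbols which it has already sent to them. Two newcomers reading at random from the rest then share about $\beta/(a-m)$ symbols. Lemma~\ref{lem:pair} allows them to share $\beta$ symbols in total.

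\subsection{Relationship between Storage and $n$}
The storage penalty is a constant factor for large $d$ whenever $d/n$ is bounded away from one.

\begin{corollary}\label{cor:e}
With $\theta=(n-1)/(n-d)$,
\begin{equation}
\frac{d}{1-e^{-\theta}}-1\le a_{\rm mbr}(n,k,d)\le\frac{d}{1-e^{-1}}.
\end{equation}
In particular, $a_{\rm mbr}/d\to e/(e-1)$ if $d\to\infty$ and $n/d\to\infty$.
\end{corollary}

For large $n$, the points between the lost corners are lost as well.

\begin{corollary}\label{cor:between}
If $d-k+2\le a<\lambda_d$, then $a$ is not attainable for any sufficiently large $n$.
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}.

\section{Further Comments \& Future Works}\label{sec:future}

\subsection{Capacity Away from the Cut-Set Bound}
We have not optimized the factor $d^{-3}$ in Theorem~\ref{thm:bound}, and we do not know $\C(a)$ where it is smaller than $F(a)$. Our results also leave undecided the open segment $d-k+1<a<d-k+2$ next to the MSR point.

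\subsection{Minimum-Bandwidth Point for Finite $n$}
We have $a_{\rm mbr}=d$ for $n\le d+2$, and the limit is $\lambda_d$. For a given $n\ge d+3$ we have only bounds.

\subsection{Explicit Coding Schemes}
The read rule for $n=d+2$ is explicit, while that of Theorem~\ref{thm:mbr} comes from a probabilistic argument. Both use the large fields of Lemma~\ref{lem:code}. Smaller fields and smaller sub-packetization would be needed in practice.

\section{Conclusion}\label{sec:concl}
Arbitrary helper sets can split a homogeneous storage system into clusters with different internal repair traffic. Comparing the cuts of such a system shows that help-by-transfer has a cost even under functional repair. We classified the corner points at which this cost vanishes. We also showed that $\lambda_d$ is the least ratio of storage to download that retains minimum bandwidth for any number of nodes.

\appendices

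\section{Proof of Theorem \ref{thm:bound}}\label{app:bound}
Fix an HBT code with $\alpha\le a\beta$, and put $\Delta=F(a)-\M/\beta\ge0$. By adding constant symbols and unused reads, we may assume that every helper sends exactly $\beta$ symbols. Run the history of Section~\ref{sec:cap}. At its end all nodes of $\mathcal H\cup\mathcal Y$ are live.

\medskip
\noindent\textit{Part I. The selections $[2,0]$ and $[1,1]$.}
Fix $j\in[d-p]$, and let
\[
B_j=\{b:\max\{j,p+1\}<b\le d\},\qquad m_j=|B_j|.
\]
Then $x_j=a-m_j\ge1$. Take $b\in B_j$, and let $z\in\mathcal H\cup\mathcal Y$ be younger than $h_b$. Since $b-2\ge p$, there is a set $P$ of $p$ nodes in $\{h_1,\dots,h_{b-1}\}\setminus\{h_j\}$. These nodes helped both $h_b$ and $z$, and $\chi(h_b,z)=1$. Lemma~\ref{lem:pair} gives
\begin{equation}\label{eq:disj}
\ms{A(h_j,h_b)\cap A(h_j,z)}\le\Delta.
\end{equation}
Let $G_j$ be the set of symbols of $h_j$ outside $\bigcup_{b\in B_j}A(h_j,h_b)$, and put $E_s=A(h_j,y_s)\cap G_j$. By \eqref{eq:disj} and Bonferroni's inequality,
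\begin{equation}\label{eq:free}
\ms{G_j}\le x_j+\binom{m_j}2\Delta,\qquad\ms{E_s}\ge1-m_j\Delta.
\end{equation}

\medskip
\noindent\textit{Part II. Overlap inside $\mathcal Y$.}
Let $\omega_j$ be the average of $\ms{A(h_j,y_s)\cap A(h_j,y_{s'})}$ over the $\binom c2$ pairs $s<s'$. For all integers $N,t\ge0$,
\[
\binom N2\ge tN-\binom{t+1}2,
\]
because the difference is $(N-t)(N-t-1)/2$. We sum this over the symbols of $G_j$, with $N$ the number of sets $E_s$ that contain the symbol. This gives the inequality of Dawson and Sankoff \cite{ds}:
\begin{equation}\label{eq:ds}
\binom c2\omega_j\ge t\sum_{s=1}^c\ms{E_s}-\binom{t+1}2\ms{G_j}.
\end{equation}
Put $\nu=c/x_j$ and $t=\lceil\nu\rceil-1$, so that $0\le t\le c-1$. The linear function $t\nu-\binom{t+1}2$ interpolates $\nu(\nu-1)/2$ at $t$ and $t+1$. On $[t,t+1]$ it is therefore nonnegative and at least $\nu(\nu-1)/2$. Multiplying by $x_j$ gives
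\[
tc-\binom{t+1}2x_j\ge\binom c2\varphi_c(x_j).
\]
Insert \eqref{eq:free} in \eqref{eq:ds}, and use $tc\le2\binom c2$ and $\binom{t+1}2\le\binom c2$. We obtain
\begin{equation}\label{eq:omega}
\omega_j\ge\varphi_c(x_j)-\frac{m_j(m_j+3)}2\Delta.
\end{equation}

\medskip
\noindent\textit{Part III. The selection $[0,2]$.}
Apply Lemma~\ref{lem:pair} to each pair in $\mathcal Y$ with $P=\{h_{d-p+1},\dots,h_d\}$, and average. This gives $\sum_{j=1}^{d-p}\omega_j\le1+\Delta$. Since $m_j\le d-j$, inequality \eqref{eq:omega} yields
\begin{align*}
\sum_{j=1}^{d-p}\varphi_c(x_j)-1
&\le\Delta\Big(1+\sum_{m=0}^{d-1}\frac{m(m+3)}2\Big)\\
&=\Delta\Big(1+\frac{d(d-1)(d+4)}6\Big)\le d^3\Delta.
\end{align*}
This holds for every code, which proves \eqref{eq:bound}.

\section{Proof of Theorem \ref{thm:corner}}\label{app:corner}

\noindent\textit{Part I. The converse.}
Suppose that none of the three cases holds. Then $c\ge2$ and $p\le k-2$, so $d-p\ge2$. If $p\ge1$, then $x_1=x_2=1$, and the sum in \eqref{eq:bound} is at least $2$. If $p=0$, then $c\ge3$, $x_1=1$ and $x_2=2$. The sum is then at least $1+\frac{c-2}{2(c-1)}\ge\frac54$. In both cases the gap is at least $1/(4d^3)$.

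\medskip
\noindent\textit{Part II. Cases 1) and 2).}
For $d=n-1$, Gao and Shum \cite{gao1} give functional-repair HBT codes that meet the cut-set bound at every corner. For all $k\le d\le n-1$, Ye and Barg \cite{yebarg} give codes with $\M=k\alpha$ and $\alpha=(d-k+1)\beta$ in which any node is repaired by reading $\beta$ symbols from each of any $d$ survivors.

\medskip
\noindent\textit{Part III. Case 3).}
Let $n=d+2$, $\alpha=d$ and $\beta=1$. Each repair omits exactly one survivor. We give a read rule that satisfies the hypothesis of Lemma~\ref{lem:code} with $\M=F(d)$. Two facts about linked sets are used.
\begin{itemize}
\item[(F1)] A set that is linked before a repair stays linked if some of its symbols that are read in the repair are replaced by distinct symbols of the newcomer. Indeed, the paths extend by one edge.
\item[(F2)] A linked set stays linked if one of its symbols is replaced by a symbol of the same node which is outside the set and has never been read. Indeed, the new symbol lies on none of the paths. It is initial, or it has the same predecessors as the old one.
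\end{itemize}

\smallskip
\textbf{Step 1. The state.}
The rule maintains a \emph{root} position $o$, the set $U=[n]\setminus\{o\}$, and a \emph{borrower} $f\in U$. There may also be a \emph{lender} $g\in U\setminus\{f\}$. The $d$ symbols in position $i\in U$ carry the labels $(i,j)$, $j\in U\setminus\{i\}$. The $d$ symbols of the root carry the labels $(o,j)$, $j\in U\setminus\{f\}$.

The live symbols are divided into \emph{classes}. These are the pairs $\{(i,j),(j,i)\}$ with $i,j\in U$ and the singletons $\{(o,j)\}$, with one exception. If there is a lender, the symbol $(f,g)$ is moved to the class of $(o,g)$, and $(g,f)$ forms a class alone.

The \emph{options} of $v\in U\setminus\{f\}$ are the $d+1$ classes that contain $(o,v)$ or a symbol $(v,j)$. A set $I$ of live symbols is \emph{admissible} if it has at most one symbol in each class, and the positions in $U\setminus\{f\}$ can be given distinct options disjoint from $I$. We call these options their \emph{spares}. Two observations follow.
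\begin{itemize}
\item[(A1)] If $I$ has no symbol of the borrower, its admissibility does not depend on the lender, or on whether there is one. The lender affects only the class of one symbol of the borrower.
\item[(A2)] Suppose that $I$ has no root symbol, and has at most one of $(i,j),(j,i)$ for each pair in $U$. Then $I$ is admissible. To see this, give each $v$ the class of $(o,v)$. The one exception is that if $(f,g)\in I$, the lender takes $\{(g,f)\}$.
\end{itemize}

\smallskip
\textbf{Step 2. Any set $K$ of $k$ positions holds an admissible set of size $F(d)$.}
Suppose that $o\notin K$. For each pair in $U$ that meets $K$, take one of its two symbols which is stored in $K$. This gives $kd-\binom k2$ symbols, and (A2) applies.

Suppose that $o\in K$, and put $K'=K\setminus\{o\}$. Choose $h\in U\setminus K'$ as follows. If $f\notin K'$, take $h=f$. Otherwise, if there is a lender outside $K'$, take $h=g$. Otherwise choose $h$ arbitrarily.

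Take all root symbols. For each pair in $U\setminus\{h\}$ that meets $K'$, also take one of its symbols stored in $K'$. If the pair $\{f,g\}$ occurs, then $f,g\in K'$, and we take $(g,f)$. The resulting set has size
\[
d+(k-1)(d-1)-\binom{k-1}2=F(d).
\]
Give each $v\in U\setminus\{f,h\}$ the class of $(v,h)$. If $h\ne f$, give $h$ the class of $(h,f)$. These classes are distinct and disjoint from the set, so the set is admissible.

\smallskip
\textbf{Step 3. The invariants.}
We maintain the following.
\begin{itemize}
\item[(I1)] Every admissible set is linked.
\item[(I2)] For $i\in U$, the symbol $(i,j)$ has never been read, unless position $j$ was repaired after the node in position $i$ was created.
\item[(I3)] If there is a lender, its node is older than the node of the borrower.
\end{itemize}
Initially we choose any root, borrower and labels, and no lender. All three statements then hold. Now let position $v$ fail, and let $x$ be the omitted position.

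\smallskip
\textbf{Step 4. Repair when $v$ is not the root, the borrower or the lender.}
Each helper $u$, including the root if it helps, sends $(u,v)$. The roles do not change.

Let $I$ be admissible after the repair. Replace each $(v,u)\in I$ with $u\ne x$ by $(u,v)$, which was read and lies in the same class. If $(v,x)\in I$, the spare of $v$ is one of its other options, and each of those contains a symbol that was read. Replace $(v,x)$ by that symbol, and make the class of $(v,x)$ the new spare of $v$. This class was not a spare before, since it met $I$.

The resulting set is admissible and consists of symbols of survivors. It was therefore linked before the repair, and $I$ is linked by (F1).

\smallskip
\textbf{Step 5. Preparation in the other cases.}
We first make $v$ the borrower, in such a way that
\begin{equation}\label{eq:star}
\text{every admissible set avoiding position $v$ is linked.}
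\end{equation}
By (A1), no lender needs to be named at this stage. If $v=f$, then \eqref{eq:star} follows from (I1).

\emph{Suppose that $v=g$.} Let $s$ be the root symbol $(o,g)$. Relabel it $(o,f)$, and make $g$ the borrower. Let $I$ avoid $g$ and be admissible in the new state. If $I$ contains both $s$ and $(f,g)$, then the spare of $f$ is $\{(f,w),(w,f)\}$ for some $w\ne g$. In that case let $I'$ arise from $I$ by replacing $(f,g)$ with $(f,w)$. Otherwise let $I'=I$.

Then $I'$ is admissible in the old state. It has at most one symbol in each old class, the position $g$ takes the spare $\{(g,f)\}$, and the positions in $U\setminus\{f,g\}$ keep their spares. So $I'$ is linked. By (I2) and (I3), the symbol $(f,g)$ has never been read. Hence $I$ is linked by (F2).

\emph{Suppose that $v=o$.} Let $o'$ be the position of the oldest node in $U$. Make $o'$ the root and $o$ the borrower. For each $i\in U\setminus\{o'\}$, relabel $(i,o')$ as $(i,o)$. By (I2), none of these symbols has been read. The symbols $(o',i)$ keep their labels.

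Let $I$ avoid $o$ and be admissible in the new state. Whenever $I$ contains both $(i,o)$ and $(o',i)$, the spare of $i$ is $\{(i,w),(w,i)\}$ for some $w\notin\{o,o'\}$. For each such $i$, replace $(i,o)$ with $(i,w)$. Since the spares are distinct, the resulting set satisfies the hypothesis of (A2) in the old state. So it is linked, and $I$ is linked by (F2).

\smallskip
\textbf{Step 6. Repair of the borrower $v$.}
Let $o$ and $U$ now refer to the state after Step 5. Each helper $u\in U$ sends $(u,v)$. If $x\ne o$, the root sends $(o,x)$, and $x$ becomes the lender. If $x=o$, the new state has no lender.

Each symbol of the newcomer now shares its class with a symbol that was read. In an admissible set $I$, replace each symbol of the newcomer by that classmate. The result is admissible and avoids $v$, so it is linked by \eqref{eq:star} and (A1). Hence $I$ is linked by (F1).

Thus (I1) is preserved in all cases. A symbol $(i,j)$ with $i\in U$ is read only by a newcomer in position $j$, and is relabeled only while unread. This preserves (I2). The lender is appointed when the node of the borrower is created, and is reset when either of the two fails. This preserves (I3). Step 2, (I1) and Lemma~\ref{lem:code} complete the proof.

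\section{Proof of Theorem \ref{thm:mbr}}\label{app:mbr}

\noindent\textit{Part I. The converse.}
The hypothesis of 2) cannot hold if $n=d+1$, since $S_d(a)\le d$. So $c\ge2$. For $a\ge d$ we have $p=0$ and $x_j=a-d+j$. Hence
\[
\sum_{j=1}^d\varphi_c(x_j)\ge\frac{cS_d(a)-d}{c-1}.
\]
The right side exceeds $1$ if $S_d(a)>(n-1)/c$. Theorem~\ref{thm:bound} then gives $\C(a)<F(a)$.

\medskip
\noindent\textit{Part II. The construction.}
First let $a>\lambda_d$ be rational, and put $\epsilon=1-S_d(a)>0$. Choose integers $\alpha=a\beta$ and $\beta>nd^{k-1}/\epsilon^2$.

\smallskip
\textbf{Step 1. The read rule.}
Just before a repair, call a node $w_0$ \emph{recent} if there is a sequence $w_0,w_1,\dots,w_t$ with $0\le t\le k-2$, in which each node helped the next and $w_t$ is live. There are at most $n(1+d+\dots+d^{k-2})\le nd^{k-1}$ recent nodes. We show that the newcomer $z$ can read exactly $\beta$ symbols from each helper so that
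\begin{equation}\label{eq:rule}
\chi(y,z)+\sum_i\ms{A(i,y)\cap A(i,z)}\le1
\end{equation}
for every recent node $y$.

For a helper $i$, let $E_i$ be the set of its symbols that no other helper of $z$ has read. If $i$ is older than exactly $m$ of the other helpers, then $|E_i|\ge\alpha-m\beta\ge\beta$. Each $m\in\{0,\dots,d-1\}$ occurs for exactly one helper. Choose $A(i,z)$ uniformly among the $\beta$-subsets of $E_i$, independently for different $i$. Then \eqref{eq:rule} holds whenever $y$ is a helper of $z$.

For any other recent $y$, let $N_y=\sum_i|A(i,y)\cap A(i,z)|$. This is a sum of independent hypergeometric variables, and
\[
\mathbb EN_y\le\sum_{m=0}^{d-1}\frac{\beta^2}{\alpha-m\beta}=(1-\epsilon)\beta.
\]
A hypergeometric variable has variance at most its mean. By Chebyshev's inequality, $\Pr[N_y>\beta]\le1/(\epsilon^2\beta)$. A union bound over the recent nodes shows that some choice satisfies \eqref{eq:rule} for all of them. The rule takes the first such choice in a fixed order. This is possible after every history, with the same $\alpha$ and $\beta$.

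\smallskip
\textbf{Step 2. Every cut has size at least $\beta F(d)$.}
Fix a history and a set $K$ of $k$ live nodes. Let $X$ be a set of symbols that meets every path from an initial symbol to a symbol of $K$. By Menger's theorem, it suffices to prove $\ms X\ge F(d)$.

Call a symbol \emph{reachable} if it is the end of a path that starts at an initial symbol and avoids $X$. Call a node \emph{shielded} if it is a newcomer and none of the symbols that it read is reachable. In an unshielded node, every symbol outside $X$ is reachable. Two consequences follow:
\begin{itemize}
\item $X$ contains all symbols of each unshielded node in $K$;
\item $X$ contains $A(i,z)$ if $z$ is shielded and $i$ is not.
\end{itemize}
Let $P$ be the set of unshielded nodes in $K$, and put $r=|P|$. Let $Z$ be the smallest set that contains $K\setminus P$ and contains every shielded helper of each of its members. As in \cite{dimakis,sohn}, we examine only its $k-r$ oldest members $z_1,\dots,z_{k-r}$, listed in order of creation.

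We claim that for $l<m$, the node $z_l$ was recent when $z_m$ was created. There is a sequence $z_l=w_0,w_1,\dots,w_s$ in $Z$, in which each node helped the next and $w_s\in K$. Let $w_t$ be its last member older than $z_m$. Then $w_0,\dots,w_t$ are among $z_1,\dots,z_{m-1}$, so $t\le k-2$. Moreover, $w_t$ either lies in $K$ or helped a node created no earlier than $z_m$. So it was live just before that repair, which proves the claim.

Every shielded helper of $z_m$ is among $z_1,\dots,z_{m-1}$. Hence $z_m$ has at least $d-r-\sum_{l<m}\chi(z_l,z_m)$ unshielded helpers outside $P$. Bonferroni's inequality and \eqref{eq:rule} now give
\begin{align*}
\ms X&\ge ra+(k-r)(d-r)\\
&\quad-\sum_{l<m}\Big(\chi(z_l,z_m)+\sum_i\ms{A(i,z_l)\cap A(i,z_m)}\Big)\\
&\ge ra+(k-r)(d-r)-\binom{k-r}2\\
&=ra+\sum_{i=r}^{k-1}(d-i)\ \ge\ F(d).
\end{align*}
By Lemma~\ref{lem:code}, there is a linear HBT code with $\M=\beta F(d)$.

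\smallskip
\textbf{Step 3. Other values of $a$.}
For irrational $a>\lambda_d$, use the code for a rational number between $\lambda_d$ and $a$. For $a=\lambda_d$, take the code for a rational $a'>\lambda_d$, and regard it as a code with read limit $\beta'=\lceil\alpha/\lambda_d\rceil\ge\beta$. As $\beta$ grows, $\M/\beta'$ tends to $F(d)\lambda_d/a'$. Letting $a'\downarrow\lambda_d$ gives $\C(\lambda_d)=F(d)$. This proves 1).

Finally, $\C(a)\le F(a)<F(d)$ for $a<d$. So 1) and 2) give $d\le a_{\rm mbr}\le\lambda_d$ and
\begin{equation}\label{eq:sandwich}
1\le S_d(a_{\rm mbr})\le\frac{n-1}{n-d}.
\end{equation}
The limit follows because $S_d$ is continuous and strictly decreasing.

\section{Proofs of Corollaries}\label{app:cor}

\subsection{Proof of Corollary \ref{cor:e}}
Comparison with the integral of $1/x$ gives
\[
\ln\frac{a+1}{a+1-d}\le S_d(a)\le\ln\frac a{a-d},
\]
where the right side is infinite for $a=d$. Insert $a=a_{\rm mbr}$, apply \eqref{eq:sandwich}, and solve each inequality for $a$.

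\subsection{Proof of Corollary \ref{cor:between}}
If $d\le a<\lambda_d$, then $S_d(a)>1$, and part 2) of Theorem~\ref{thm:mbr} applies for large $n$. If $a<d$, then $1\le p\le k-2$ and $1\le x_1=x_2<2$. As $c\to\infty$, we have $\varphi_c(x_1)+\varphi_c(x_2)\to2/x_1>1$. Theorem~\ref{thm:bound} then gives $\C(a)<F(a)$.

\section{Proofs of Lemmas}\label{app:lem}

\subsection{Proof of Lemma \ref{lem:code}}
Each symbol is a linear form in the file, given by a vector in $\mathbb F_q^{\M}$. We maintain the property that the vectors of every linked set of $\M$ live symbols form a basis. This implies recovery from any $k$ live nodes. Since $1\le\M<n\alpha$, we have $q>n\alpha$. So the property holds initially if we use the columns of a Vandermonde matrix.

In a repair, let each new symbol be a linear combination of the symbols read, with indeterminate coefficients. Let $I$ be a linked set of $\M$ symbols that are live after the repair. Replace each new symbol of $I$ by its predecessor on its path. This gives a linked set of $\M$ distinct symbols that were live before the repair, and hence a basis.

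The determinant of $I$ is therefore nonzero when each of its new symbols copies its predecessor. So it is a nonzero polynomial of degree at most $\M$ in the coefficients. The product of these polynomials over all $I$ has degree at most $\M\binom{n\alpha}{\M}<q$. It is nonzero at some point over $\mathbb F_q$, and we use that point.

\subsection{Proof of Lemma \ref{lem:pair}}
Start with $Z=\{y,z\}$, and extend the history by $k-p-2$ repairs. Each time, fail a node outside $P\cup Z$, choose a helper set that contains $P\cup Z$, and add the newcomer to $Z$. This is possible because $k\le d<n$. At the end, $P\cup Z$ consists of $k$ live nodes.

Let $X$ consist of all symbols of the nodes in $P$, together with all symbols that members of $Z$ read from nodes outside $P\cup Z$. The values of the symbols in $X$ determine the nodes of $Z$ in order of creation, and hence determine the file. Therefore $\M\le|X|$.

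The nodes of $P$ contribute at most $pa$ to $\ms X$. The reads of $y$ and $z$ together contribute at most
\[
2(d-p)-\chi(y,z)-\sum_{i\notin P}\ms{A(i,y)\cap A(i,z)}.
\]
The later members of $Z$ contribute at most $\sum_{i=p+2}^{k-1}(d-i)$. By \eqref{eq:Fp}, the sum of the three bounds is $F(a)+1$ minus the left side of \eqref{eq:pair}. Since this sum is at least $\M/\beta=F(a)-\Delta$, the lemma follows.

\end{document}
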